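\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the central limit theorem\\
for traces of magnetic random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolai and Kumar proved a central limit theorem for $\Tr f(H_L)$, where $H_L$ is
the Dirichlet or Neumann restriction to a large cube of an alloy-type
Schr\"odinger operator with constant magnetic field. We give a short,
self-contained proof of their theorem, including the formula for the variance
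and its positivity. A single energy inequality shows that the centred trace is
close to a sum of bounded stationary martingale differences. This sum does not
depend on the boundary condition, and it gives the Gaussian limit and the
variance together.
\end{abstract}

\section{The theorem}

Let $d\ge1$ and $A(x)=\frac12Bx$, where $B$ is a real skew-symmetric $d\times d$
matrix. Let $u\in L^\infty(\R^d)$ be real and compactly supported, and put
$u_n=u(\cdot-n)$. Let $\omega=(\omega_n)_{n\in\Z^d}$ be i.i.d.\ real random
variables whose law $\mu$ has compact support. On $L^2(\R^d)$ consider
\[
H=H(\omega)=(i\nabla+A)^2+V^\omega,\qquad V^\omega=\sum_{n\in\Z^d}\omega_nu_n .
\]
For $L\in\mathbb N$, let $H_L(\omega)$ be the restriction of $H$ to
$\Lambda_L=(-L/2,L/2)^d$ with either Dirichlet or Neumann boundary conditions.
A \emph{test function} is a real $f\in C^1(\R)$ such that
\begin{equation}\label{eq:test}
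f(x)\to0\quad\text{and}\quad x^{d+1}f'(x)\to0\qquad\text{as }x\to+\infty .
\end{equation}
Write $\omega^{n,s}$ for $\omega$ with its $n$th coordinate replaced by $s$, and
set
\[
F_L(\omega)=\Tr f(H_L(\omega)),\qquad
\tau_n(\omega)=\Tr\big(u_nf'(H(\omega))\big),\qquad
G_n(\omega)=\int_0^{\omega_n}\tau_n(\omega^{n,s})\,ds .
\]
We shall see that these traces exist. Let $\prec$ be the lexicographic order on
$\Z^d$, and define
\[
\Delta_n\Phi=\E(\Phi\mid\omega_m:m\preceq n)-\E(\Phi\mid\omega_m:m\prec n).
\]

\begin{theorem}\label{thm:main}
Let $f$ be a test function.
\begin{enumerate}
\item[(a)] The number $\sigma_f^2=\E[(\Delta_nG_n)^2]$ is finite and independent
of $n$. For both boundary conditions, as $L\to\infty$,
\[
L^{-d}\Var F_L\to\sigma_f^2
\qquad\text{and}\qquad
L^{-d/2}(F_L-\E F_L)\to\mathcal N(0,\sigma_f^2)\ \text{ in distribution.}
\]
\item[(b)] Suppose that $\mu$ is not a point mass, that $u\ge0$ or $u\le0$, and
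that $u$ is not zero almost everywhere. Let $E_0$ be a constant with
$V^\omega\ge E_0$ almost surely. If $f$ is strictly monotone on $[E_0,\infty)$,
then $\sigma_f^2>0$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Theorem~\ref{thm:main} contains the main theorem of Dolai and Kumar \cite{DK}.
They take $E_0=-\|V\|_\infty$, where $\|V\|_\infty$ is an almost sure bound for
$|V^\omega|$, and $f\in C^1[E_0,\infty)$ with $f,f'=O(x^{-m})$ for some $m>d+1$.
Any $C^1$ extension of such an $f$ to $\R$ is a test function. The choice of
extension almost surely does not affect $F_L$, so by (a) it does not affect
$\sigma_f^2$. Their variance formula is $\E[(\Delta_nG_n)^2]$ for
$n=(1,\dots,1)$, after the substitution $s=t\omega_n$. The condition that $\mu$
is not a point mass is implicit in \cite{DK}; without it $F_L$ is not random.

Earlier, Reznikova \cite{Re} treated a one-dimensional continuum model. The
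Anderson model on $\Z$ was treated by Kirsch and Pastur \cite{KP} and by Pastur
and Shcherbina \cite{PS}. The paper \cite{PS} already has a variance formula of
the above form, and uses monotonicity to obtain positivity. The Anderson model
on $\Z^d$ was treated by Grinshpon and White \cite{GW} and by Dolai \cite{Do}.

For the present model, the only proof I know is that of \cite{DK}. It cuts the
cube into thick and thin annuli and decouples them by trace-norm Combes--Thomas
estimates. Burkholder's inequality and Lyapunov's theorem then give the Gaussian
limit for polynomials in the Dirichlet resolvent. Three further arguments
identify the variance, transfer the limit theorem to general $f$, and pass to
Neumann conditions. The proof also uses the diamagnetic inequality and a long
appendix on the domains of magnetic operators.

\paragraph{What is new.}
The contribution of this paper is a simpler proof. We show directly, for every
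test function and both boundary conditions, that
\begin{equation}\label{eq:approx}
\E\Big[\Big(F_L-\E F_L-\sum_{n\in\Gamma_L}\Delta_nG_n\Big)^2\Big]=o(L^d),
\qquad \Gamma_L=\Lambda_L\cap\Z^d .
\end{equation}
All of part (a) follows quickly from this. The operator estimates behind
\eqref{eq:approx} come from one elementary inequality for quadratic forms,
\eqref{eq:energy} below. We need no decoupling into blocks, exponential
off-diagonal bounds, diamagnetic inequality, higher moments or information on
operator domains. We take for granted only textbook facts: basic spectral theory
and Sobolev spaces, H\"older's inequality for Schatten norms, the
Stone--Weierstrass theorem and L\'evy's continuity theorem.

There are also two small gains. Condition \eqref{eq:test} is weaker than the
decay assumed in \cite{DK}. Moreover, the positivity lemma of \cite{DK} assumes
that $f'$ has no zeros, whereas Section~\ref{sec:pos} covers every strictly
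monotone $f$.

Several ideas are borrowed. Approximation by stationary martingale differences
goes back to Gordin \cite{Go}. Its lexicographic form for functionals of i.i.d.\
fields is used by Kesten and Lee \cite{KL} and by Penrose \cite{Pe}. The product
in Section~\ref{sec:clt} is McLeish's \cite{Mc}. The identity behind
\eqref{eq:energy} is the one used in Agmon estimates \cite{Ag}. Bounds like
Lemma~\ref{lem:trace} are well known; see for example \cite{Sh}. From \cite{DK}
we keep the ideas of integrating the derivative in one coupling constant and of
approximating $f'$ by resolvent powers in a weighted norm.

\section{Two resolvent bounds}

\paragraph{Conventions.}
Put $p=d+1$. Fix a compact interval $I$ of positive length containing $0$ and
$\supp\mu$. We work on the compact product space $\Omega=I^{\Z^d}$. After adding
a constant to the potential, and translating $f$ and $E_0$ accordingly, we may
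assume that
\[
V^\omega\ge2\qquad\text{for all }\omega\in\Omega .
\]
Fix $\rho\ge\sqrt d$ with $\supp u\subset\{|x|<\rho\}$, and let $\chi_n$ be the
indicator of $\{|x-n|<\rho\}$. Constants $C$ depend only on $d,B,u,I$; any
further dependence is shown by a subscript. We write $\|\cdot\|$ for the $L^2$
norm and the operator norm, and $\|\cdot\|_1$, $\|\cdot\|_p$ for Schatten norms.
H\"older's inequality reads $\|T_1\cdots T_p\|_1\le\|T_1\|_p\cdots\|T_p\|_p$.

Let $\Lambda$ be $\Lambda_L$ or $\R^d$, and write $\nabla_A=i\nabla+A$. Let
$W(\Lambda)$ be the Hilbert space of all $\psi\in L^2(\Lambda)$ with
$\|\psi\|_W^2=\|\nabla_A\psi\|^2+\|\psi\|^2<\infty$. On it define
\[
q(\phi,\psi)=\int_\Lambda\big(\overline{\nabla_A\phi}\cdot\nabla_A\psi
+V^\omega\,\overline\phi\,\psi\big).
\]
Since $A$ is locally bounded, $W(\Lambda_L)$ is the Sobolev space
$H^1(\Lambda_L)$ with an equivalent norm. By definition, $H$ is the operator of
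the form $q$ on $W(\R^d)$, and $H_L$ is the operator of $q$ on $H^1(\Lambda_L)$
(Neumann) or on $H^1_0(\Lambda_L)$ (Dirichlet). Multiplication by a bounded
Lipschitz function preserves each of these form domains.

We regard functions of $H_L$ as operators on $L^2(\R^d)$ that vanish on
$L^2(\Lambda_L^c)$. Put $R=H^{-1}$ and $R_L=H_L^{-1}$, and write $R_\Lambda$ for
either one. Then $0\le R_\Lambda\le\frac12$.

\paragraph{The energy inequality.}
Let $v$ be real, bounded and Lipschitz, and let $\psi\in W(\Lambda)$. The product
rule $\nabla_A(v\psi)=v\nabla_A\psi+i\psi\nabla v$ gives
$q(v\psi,v\psi)=\re q(v^2\psi,\psi)+\|\psi\nabla v\|^2$. Since $V^\omega\ge2$,
\begin{equation}\label{eq:energy}
\|v\psi\|_W^2+\|v\psi\|^2\le\re q(v^2\psi,\psi)+\|\psi\nabla v\|^2 .
\end{equation}
We use this twice, first with an exponential weight and then with a cutoff.

\begin{lemma}\label{lem:trace}
We have $\|\chi_nR_\Lambda^p\|_1\le C$ for all $n\in\Z^d$. Moreover,
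$\Tr R_L^p\le CL^d$ and $\Tr R_L^d\le C_L$.
\end{lemma}

\begin{proof}
Let $w(x)=e^{-|x-n|/p}$, and let $K:W(\Lambda)\to L^2(\R^d)$ be multiplication
by $w$ followed by extension by zero. We first show that $\|K\|_p\le C$. Tile
$\Lambda$ by unit cubes $Q$. If $Q$ has centre $c$, then
\[
i\nabla\big(e^{-iA(c)\cdot x}\psi\big)
=e^{-iA(c)\cdot x}\big(\nabla_A\psi-A(x-c)\psi\big).
\]
So $\psi\mapsto e^{-iA(c)\cdot x}\psi|_Q$ has norm at most $C$ as a map from
$W(\Lambda)$ to $H^1(Q)$. The cosine basis shows that the embedding
$H^1(Q)\to L^2(Q)$ has singular values $(1+\pi^2|k|^2)^{-1/2}$,
$k\in\{0,1,\dots\}^d$. These are $p$-summable because $p>d$. Hence
\[
\|K\|_p\le\sum_Q\|1_QK\|_p\le C\sum_Q\sup_Qw\le C .
\]

Now let $0\le j<p$ and $\phi\in L^2(\R^d)$. Apply \eqref{eq:energy} with $v=w^j$
and $\psi=R_\Lambda\phi$. Here $|\nabla v|\le v$ and
$q(v^2\psi,\psi)=\langle v\psi,v\phi\rangle$, so
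$\|v\psi\|_W^2\le\|v\psi\|\,\|v\phi\|$. Therefore
$\|w^jR_\Lambda\phi\|_W\le\|w^j\phi\|$. In other words,
$w^j\phi\mapsto w^jR_\Lambda\phi$ extends to a contraction
$T_j:L^2(\R^d)\to W(\Lambda)$, and $w^{j+1}R_\Lambda=KT_jw^j$. Iterating this
identity gives
\[
w^pR_\Lambda^p=(KT_{p-1})\cdots(KT_0),
\qquad\text{so}\qquad
\|w^pR_\Lambda^p\|_1\le\|K\|_p^p\le C .
\]
Since $\chi_n\le Cw^p$, the first bound follows. Covering $\Lambda_L$ by $CL^d$
of the balls $\{|x-n|<\rho\}$ gives the second. Finally, $R_L^{1/2}$ is a
contraction into $W(\Lambda_L)$, and $w$ is bounded away from zero on
$\Lambda_L$ (take $n=0$). Thus $\|R_L^{1/2}\|_p\le C_L\|K\|_p$, and
$\Tr R_L^d\le\Tr R_L^{p/2}\le C_L$ because $d\ge p/2$.
\end{proof}

\begin{lemma}\label{lem:local}
If $v$ is real and Lipschitz with compact support in $\Lambda_L$, then
$\|v(R^j-R_L^j)\|\le\|\nabla v\|_\infty$ for all $j\ge1$.
\end{lemma}

\begin{proof}
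Let $\|\phi\|=1$ and put $\psi_j=R^j\phi-R_L^j\phi$. Then $\psi_0=0$ and
$\|\psi_j\|\le1$. For $j\ge1$ the restriction of $\psi_j$ to $\Lambda_L$ lies in
$W(\Lambda_L)$. The function $v^2\psi_j$ has compact support in $\Lambda_L$, so
it lies in the form domains of both $H$ and $H_L$. Testing the equations for
$R^j\phi$ and $R_L^j\phi$ against it and subtracting, we get
$q(v^2\psi_j,\psi_j)=\langle v\psi_j,v\psi_{j-1}\rangle$. By \eqref{eq:energy},
\[
2\|v\psi_j\|^2\le\|v\psi_j\|\,\|v\psi_{j-1}\|+\|\nabla v\|_\infty^2 .
\]
Induction on $j$ now gives $\|v\psi_j\|\le\|\nabla v\|_\infty$.
\end{proof}

\section{The effect of one coupling constant}

The function $F_L$ depends on finitely many coordinates. Write
$\partial_n=\partial/\partial\omega_n$ and $(\theta_n\omega)_m=\omega_{m+n}$.

\begin{proposition}\label{prop:deriv}
Let $f$ be a test function. Then $F_L$ is $C^1$, $\tau_0$ is continuous on
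$\Omega$, and $\tau_n=\tau_0\circ\theta_n$. The errors
$\varepsilon_{L,n}=\sup_\Omega|\partial_nF_L-1_{\Gamma_L}(n)\,\tau_n|$ satisfy
\[
\varepsilon_{L,n}\le C_f
\qquad\text{and}\qquad
\sum_{n\in\Z^d}\varepsilon_{L,n}=o(L^d).
\]
\end{proposition}

\begin{proof}
Only the values of $f$ on $[2,\infty)$ matter. Put
$[f]=\sup_{x\ge2}x^p|f'(x)|$ and $\tau_{L,n}=\Tr(u_nf'(H_L))$. We have
$|f'(x)|\le[f]x^{-p}$ and, by integration, $|f(x)|\le[f]x^{-d}$. By
Lemma~\ref{lem:trace}, the operators $\chi_nf'(H)$, $\chi_nf'(H_L)$ and $f(H_L)$
are trace class, and
\begin{equation}\label{eq:bounds}
|\tau_n|+|\tau_{L,n}|\le C[f],\qquad |F_L|\le C_L[f].
\end{equation}
We claim the following.
\begin{enumerate}
\item[(i)] $F_L$ is $C^1$ and $\partial_nF_L=\tau_{L,n}$.
\item[(ii)] Let $\delta(r)$ be the supremum of
$|\tau_n(\omega)-\tau_{L,n}(\omega)|$ over all $\omega\in\Omega$ and all $L,n$
with $\dist(n,\Lambda_L^c)\ge r$. Then $\delta(r)\to0$ as $r\to\infty$.
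\end{enumerate}
Both claims pass to linear combinations of functions $f$ and, by
\eqref{eq:bounds}, to limits in the norm $[\,\cdot\,]$. By the
Stone--Weierstrass theorem, $x^pf'\in C_0[2,\infty)$ is a uniform limit of linear
combinations of the powers $x^{-j}$, $j\ge p$. So it suffices to treat
\[
f(x)=\frac{x^{1-k}}{1-k},\qquad f'(x)=x^{-k},\qquad k\ge2p\text{ an integer.}
\]

By Lemma~\ref{lem:trace} and the resolvent identity, $\omega\mapsto R_L$ is $C^1$
in the norm $\|\cdot\|_p$, with $\partial_nR_L=-R_Lu_nR_L$. Since $k-1\ge p$, the
product rule applies to $R_L^{k-1}$ in trace norm. Cyclicity of the trace gives
$\partial_n\Tr R_L^{k-1}=(1-k)\Tr(u_nR_L^k)$, which is (i).

For (ii), let $\dist(n,\Lambda_L^c)\ge r\ge4\rho$. Lemma~\ref{lem:local} with
$v(x)=\min\{1,(2-4|x-n|/r)_+\}$ gives $\|\chi_n(R^j-R_L^j)\|\le4/r$. Write
\[
\chi_n(R^k-R_L^k)\chi_n
=\chi_nR^p\cdot(R^{k-p}-R_L^{k-p})\chi_n
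+\chi_n(R^p-R_L^p)\cdot R_L^{k-p}\chi_n .
\]
In each product one factor has operator norm at most $4/r$. The other has trace
norm at most $C$, by Lemma~\ref{lem:trace} and because $k-p\ge p$. Hence
$|\tau_n-\tau_{L,n}|=|\Tr(u_n\chi_n(R^k-R_L^k)\chi_n)|\le C/r$, which gives (ii).

Now let $f$ be any test function. By (i) and (ii), $\tau_0$ is the uniform limit
of the continuous functions $\partial_0F_L$, so it is continuous. The magnetic
translation $(U\psi)(x)=e^{-iA(n)\cdot x}\psi(x+n)$ is unitary and commutes with
$\nabla_A$. Thus $UH(\omega)U^*=H(\theta_n\omega)$ and $Uu_nU^*=u_0$, so
$\tau_n=\tau_0\circ\theta_n$.

The bound $\varepsilon_{L,n}\le C[f]$ follows from (i) and \eqref{eq:bounds}.
Fix $r\ge\rho$. Only $O(L^{d-1})$ sites lie within distance $r$ of
$\partial\Lambda_L$. Every other site has $\varepsilon_{L,n}\le\delta(r)$ if
$n\in\Gamma_L$, and $\varepsilon_{L,n}=0$ if $n\notin\Gamma_L$. Therefore
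$\limsup_LL^{-d}\sum_n\varepsilon_{L,n}\le\delta(r)$. Let $r\to\infty$.
\end{proof}

\section{The central limit theorem: proof of part (a)}\label{sec:clt}

Put $Z_n=\Delta_nG_n$. The order $\prec$ is translation invariant, so
Proposition~\ref{prop:deriv} shows that $Z_n=Z_0\circ\theta_n$ and that $Z_0$ is
bounded. In particular, $\sigma_f^2=\E Z_n^2$ is finite and independent of $n$.

\paragraph{Martingale approximation.}
The ranges of the operators $\Delta_n$ are mutually orthogonal in $L^2(\Omega)$.
By independence, $\Delta_n$ annihilates every function that does not depend on
$\omega_n$, and $F_L-\E F_L=\sum_n\Delta_nF_L$ is a finite telescoping sum. Since
$F_L(\omega^{n,0})$ does not depend on $\omega_n$,
\[
\Delta_nF_L-1_{\Gamma_L}(n)Z_n
=\Delta_n\int_0^{\omega_n}
\big(\partial_nF_L-1_{\Gamma_L}(n)\tau_n\big)(\omega^{n,s})\,ds .
\]
The right side is at most $C\varepsilon_{L,n}$ in absolute value. Put
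$S_L=\sum_{n\in\Gamma_L}Z_n$. Orthogonality and Proposition~\ref{prop:deriv} give
\[
\E\big[(F_L-\E F_L-S_L)^2\big]\le C\sum_n\varepsilon_{L,n}^2=o(L^d),
\]
which is \eqref{eq:approx}. Let $N=\#\Gamma_L$. Then $N/L^d\to1$, and
$\E S_L^2=N\sigma_f^2$ by orthogonality. Hence $L^{-d}\Var F_L\to\sigma_f^2$. It
remains to show that $S_L/\sqrt N\to\mathcal N(0,\sigma_f^2)$ in distribution.

\paragraph{The Gaussian limit.}
If $\Phi$ is bounded and depends on finitely many coordinates, then
$N^{-1}\sum_{n\in\Gamma_L}\Phi\circ\theta_n$ has variance $O(1/N)$, so it tends
to $\E\Phi$ in $L^2$. By density, this convergence holds for every
$\Phi\in L^2(\Omega)$. Taking $\Phi=Z_0^2$, we get
\begin{equation}\label{eq:lln}
\frac1N\sum_{n\in\Gamma_L}Z_n^2\to\sigma_f^2\qquad\text{in }L^2 .
\end{equation}
Fix $t\in\R$ and let $\Pi_L=\prod_{n\in\Gamma_L}(1+itZ_n/\sqrt N)$. Each $Z_n$ is
a function of $(\omega_m)_{m\preceq n}$ and has conditional mean zero given
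$(\omega_m)_{m\prec n}$. Removing the factors one at a time, starting with the
last, we find that $\E\Pi_L=1$. Also $|\Pi_L|\le\exp(t^2\|Z_0\|_\infty^2/2)$. The
expansion $e^{iy}=(1+iy)\exp(-y^2/2+O(|y|^3))$ for small real $y$ now gives
\[
\E e^{itS_L/\sqrt N}-e^{-t^2\sigma_f^2/2}
=\E\bigg[\Pi_L\bigg\{
\exp\Big(-\frac{t^2}{2N}\sum_{n\in\Gamma_L}Z_n^2+O(N^{-1/2})\Big)
-e^{-t^2\sigma_f^2/2}\bigg\}\bigg],
\]
where the error term is uniform in $\omega$. The expression in braces is bounded,
and it tends to zero in probability by \eqref{eq:lln}. So the right side tends to
zero, and L\'evy's continuity theorem completes the proof. \qed

\section{Positivity of the variance: proof of part (b)}\label{sec:pos}

Choose $a<b$ in $\supp\mu$, and let $\mathbf a,\mathbf b\in\Omega$ be the two
constant configurations. We show that $\sigma_f=0$ would force
$F_L(\mathbf b)-F_L(\mathbf a)=o(L^d)$. We then rule this out by comparing $f$
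with the test function $h$, where $h(x)=x^{-p-1}$ for $x\ge2$. A superscript will
indicate which test function is used.

The set $\Sigma=\{a,b\}^{\Z^d}$ lies in the support of $\mu^{\otimes\Z^d}$. The
set $\{\omega\in\Omega:V^\omega\ge E_0\}$ is closed, convex and of full measure.
It therefore contains $\Sigma$, and also $\omega^{0,s}$ for all $\omega\in\Sigma$
and $s\in[a,b]$.

For $g\in\{f,h\}$ define the continuous function
$J^g(\omega)=\int_a^b\tau_0^g(\omega^{0,s})\,ds$. Change the coordinates from $a$
to $b$ one at a time. Proposition~\ref{prop:deriv} gives
\begin{equation}\label{eq:switch}
F_L^g(\mathbf b)-F_L^g(\mathbf a)=\sum_{n\in\Gamma_L}J^g(\eta_{L,n})+o(L^d),
\end{equation}
where $\eta_{L,n}\in\Sigma$ is the image under $\theta_n$ of the configuration
just before site $n$ is changed. Note also that
\begin{equation}\label{eq:sign}
\tau_0^g=\pm\Tr\big(|u|^{1/2}g'(H)|u|^{1/2}\big),
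\end{equation}
where $\pm$ is the sign of $u$.

Suppose that $\sigma_f=0$. By independence,
\[
0=\E(Z_0\mid\omega_0)=\gamma(\omega_0)-\E G_0,
\qquad\text{where }\gamma(t)=\int_0^t\E\,\tau_0^f(\omega^{0,s})\,ds .
\]
As $\gamma$ is continuous, it is constant on $\supp\mu$. So
$\E J^f=\gamma(b)-\gamma(a)=0$. If $\omega$ lies in the support of
$\mu^{\otimes\Z^d}$, so do $\omega^{0,a}$ and $\omega^{0,b}$, and hence
$H(\omega^{0,s})\ge E_0$ for $s\in[a,b]$. By \eqref{eq:sign} and the monotonicity
of $f$, the continuous function $J^f$ does not change sign on this support. It
therefore vanishes there, and in particular on $\Sigma$.

On the other hand, $-h'(H)=(p+1)R^{p+2}$ is positive and injective, and $u\neq0$.
By \eqref{eq:sign}, $J^h$ has constant sign and no zeros. By compactness,
$|J^h|\ge c>0$ on $\Omega$.

Since $u$ has one sign, the operators $H_L(\mathbf a)$ and $H_L(\mathbf b)$ are
ordered. They differ by a potential bounded by a constant $C_0$ independent of
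$L$. Let $x_j$ and $y_j$ be the eigenvalues of the smaller and the larger
operator, listed in increasing order with multiplicity. By the min--max
principle, every pair $(x_j,y_j)$ lies in
\[
P=\{(x,y):\max(E_0,2)\le x\le y\le x+C_0\}.
\]
Since $f$ and $h$ are monotone, \eqref{eq:switch} now says that
\begin{equation}\label{eq:two}
\sum_j|f(x_j)-f(y_j)|=o(L^d),
\qquad
\sum_j\big(h(x_j)-h(y_j)\big)\ge(c-o(1))L^d .
\end{equation}
Fix $\epsilon>0$. The set of $(x,y)\in P$ with $h(x)-h(y)\ge\epsilon x^{-p}$ is
compact, since $x\le1/\epsilon$ on it, and it misses the diagonal. By strict
monotonicity, $|f(x)-f(y)|$ is bounded away from zero on this set. Hence
\[
h(x)-h(y)\le\epsilon x^{-p}+C_{f,\epsilon}\,|f(x)-f(y)|
\qquad\text{for all }(x,y)\in P .
\]
Sum this over the pairs $(x_j,y_j)$ and divide by $L^d$. Lemma~\ref{lem:trace}
gives $\sum_jx_j^{-p}\le CL^d$, so \eqref{eq:two} yields $c\le C\epsilon$ as
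$L\to\infty$. This is false for small $\epsilon$. Therefore $\sigma_f^2>0$. \qed

\end{document}
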